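# Corson compactness under isomorphisms of C(K) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the problem of whether Corson compactness of $K$ is an isomorphic invariant of the Banach space $C(K)$. It is an invariant if and only if $\{0,1\}^{\omega_1}$ is not a union of $\omega_1$ null sets, so the problem is independent of ZFC. When it is not an invariant, we characterize the compacta of weight at most $\omega_1$ that embed in some $K$ with $C(K)\simeq C(L)$ and $L$ Corson. They include $[0,\omega_1]$, so under CH isomorphisms preserve neither countable tightness nor sequentiality. In ZFC we prove a structure theorem for arbitrary isomorphic embeddings $C(K)\to C(L)$. We also show that Corson compactness passes from $L$ to $K$ if the embedding is positive or has distortion less than $3$.

## 1. Introduction

Compact spaces are Hausdorff and scalars are real. A compact space is *Corson* if it is homeomorphic to a set of countably supported points in some cube $[0,1]^I$. The *distortion* of an isomorphic embedding $T$ is $\|T\|\|T^{-1}\|$.

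Rondoš [R] studies which properties of $K$ are determined by the Banach space $C(K)$. He recalls the following long-standing problem, which appears in [N, 6.45], [AMN, 3.9] and [Ko, Question 1].

**Problem.** If $C(K)\simeq C(L)$ and $L$ is Corson, must $K$ be Corson?

The relevant hypothesis is:

> $(\ast)$ Some nonmetrizable Corson compact space carries a Radon probability measure of full support.

It holds if and only if $\{0,1\}^{\omega_1}$ is a union of $\omega_1$ null sets for the usual product measure (Kunen and van Mill [KM]; see also [MPZ, Remark 12.1]). It is true under CH and false under MA + ¬CH.

### Previously known results

* Argyros, Mercourakis and Negrepontis [AMN, Theorem 3.5] proved that if $L$ is Corson and every Radon measure on $L$ has separable support, then the dual ball of $C(L)$ is Corson in the weak\* topology. This gives a positive answer when $(\ast)$ fails.
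* Marciszewski and Plebanek [MP] obtained a positive answer under an additional measure-theoretic assumption on $K$.
* Plebanek [P2] proved that if $C(K)\simeq C(L)$, then $K$ has a π-base of open sets whose closures are continuous images of closed subsets of $L$. This solves the Problem for homogeneous $K$. He asked whether ZFC proves that $C(\{0,1\}^{\omega_1})$ never embeds in $C(L)$ with $L$ Corson.
* For *positive* embeddings $C(K)\to C(L)$, Plebanek [P1] obtained a finite filtration of $K$ and showed that countable tightness and sequentiality pass from $L$ to $K$. He left the Corson question open even for positive embeddings.
* Okunev [O] showed that isomorphisms need not preserve the Fréchet property.

### New results

**Theorem A.** *The following are equivalent.*

1. $(\ast)$ *fails.*
2. *If $C(K)$ embeds isomorphically in $C(L)$ and $L$ is Corson, then $K$ is Corson.*
3. *If $C(K)\simeq C(L)$ and $L$ is Corson, then $K$ is Corson.*
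4. *If $C(K)\simeq C(L)$ and $L$ is Corson, then $K$ has countable tightness.*

The new implications are (3)⇒(1) and (4)⇒(1). We also determine how far preservation can fail.

Call a space *locally Corson* if each point has a Corson compact neighbourhood. A compact space $F$ has *finite Corson rank* if there are closed sets $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_n=F$ with every $F_j\setminus F_{j-1}$ locally Corson. This property passes to closed subspaces. It holds for the one-point compactification of any locally compact, locally metrizable space, for example $[0,\omega_1]$.

**Theorem B.** *Assume $(\ast)$. For a compact space $F$ of weight at most $\omega_1$, the following are equivalent.*

1. *$F$ has finite Corson rank.*
2. *$F$ embeds in a compact $K$ such that $C(K)\simeq C(L)$ for some Corson $L$.*
3. *$F$ embeds in a compact $K$ such that $C(K)$ embeds isomorphically in $C(L)$ for some Corson $L$.*

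The necessity of (1) comes from a ZFC theorem that assumes neither positivity nor surjectivity.

**Theorem C.** *Let $K,L$ be any compact spaces, and suppose that $C(K)$ embeds in $C(L)$ with distortion $D$. Put $n=\lceil 24D^2\rceil$. There are closed sets $\emptyset=K_0\subseteq\dots\subseteq K_n=K$ such that every compact subset of each $K_j\setminus K_{j-1}$ is a finite union of continuous images of closed subsets of $L$.*

This answers Plebanek's question about $C(\{0,1\}^{\omega_1})$; see Corollary 8. The next theorem answers his question about positive embeddings.

**Theorem D.** *Let $L$ be Corson and let $T:C(K)\to C(L)$ be an isomorphic embedding. If $T$ is positive or has distortion less than $3$, then $K$ is Corson. Under $(\ast)$, the conclusion can fail for distortion $3$.*

Section 3 gives a short counterexample to the Problem. Section 4 contains the general construction, and Sections 5 and 6 contain the ZFC results.

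## 2. Preliminaries

A family of functions is *point-countable* if only countably many of its members are nonzero at any given point. Thus $K$ is Corson exactly when $C(K)$ contains a point-countable family separating points.

Corson compacta are Fréchet, and the separable ones are metrizable. The class is closed under closed subspaces, finite sums, countable products and continuous images; for the last fact see [Gu].

For locally compact $W$, let $W^+=W\cup\{\infty\}$ be its one-point compactification, with $\infty$ isolated if $W$ is compact. The first lemma is a standard gluing argument.

**Lemma 1.** *Let $X$ be compact, let $(u_i)$ be a point-countable family in $C(X)$, and put $W=\bigcup_i\{u_i\ne0\}$. If $W$ is locally Corson, then $W^+$ is Corson. In particular, a compact locally Corson space is Corson.*

*Proof.* The set $\{u_i\neq0\}$ is σ-compact. So it is a countable union of sets $\{v_{i,n}\ne0\}$, where $v_{i,n}\in C(X)$ has Corson compact support contained in $\{u_i\ne0\}$. Choose a point-countable separating family $\mathcal G_{i,n}\subseteq C(\operatorname{supp}v_{i,n})$.

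The functions $v_{i,n}$ and $v_{i,n}g$ for $g\in\mathcal G_{i,n}$, extended by zero, form a point-countable family in $C_0(W)$. Given $x\in W$ and $x'\in W^+\setminus\{x\}$, choose $i,n$ with $v_{i,n}(x)\neq0$. If $v_{i,n}$ does not separate $x$ from $x'$, then some $v_{i,n}g$ does. ∎

Throughout, $Q=[0,1]^{\omega_1}$.

**Lemma 2.** *Assume $(\ast)$. There are a compact set $S\subseteq Q$ of countably supported points and a Radon probability $\lambda$ on $S$ such that, for each $\gamma<\omega_1$,*
$$s(\gamma)>0\quad\text{for }\lambda\text{-almost every }s.$$

*Proof.* Let $Z\subseteq[0,1]^I$ be a nonmetrizable compact set of countably supported points, and let $\mu$ be a Radon probability of full support on $Z$. Uncountably many coordinates are not identically zero on $Z$. Label $\omega_1$ of them by the countable ordinals. Then $\mu\{z:z(\gamma)=0\}<1$ for each $\gamma<\omega_1$.

Let $S$ and $\lambda$ be the images of $Z^{\mathbb N}$ and of the Radon product measure under the continuous map
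$$(z_k)_{k\geq 1}\longmapsto\Big(\sum_{k\ge1}2^{-k}z_k(\gamma)\Big)_{\gamma<\omega_1}.$$
Every point of $S$ has countable support. Independence gives $\lambda\{s:s(\gamma)=0\}=0$. ∎

In Sections 3 and 4 we assume $(\ast)$ and fix such a pair $(S,\lambda)$.

## 3. A short counterexample

The example uses the classical device of splitting off $c_0$ by measures that approximate isolated points; compare [DP, Section 2].

**Proposition 3.** *There are a non-Corson compact $K$ and a Corson compact $L$ such that $C(K)\simeq C(L)$, and such that $C(K)$ embeds in $C(L)$ with distortion at most $3$.*

*Proof.* Choose infinite sets $A_\gamma\subseteq\mathbb N$, $\gamma<\omega_1$, with pairwise finite intersections. By adding one point to each set, arrange that every $n$ lies in uncountably many $A_\gamma$. Define $a_n\in Q$ and $\varphi_n:S\to Q$ by
$$a_n(\gamma)=1_{A_\gamma}(n),\qquad \varphi_n(s)(\gamma)=a_n(\gamma)\min\{1,ns(\gamma)\}.$$
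Let $E$ be the set of points of $Q$ with at most one nonzero coordinate. Inside $Q\times\mathbb N^+$ put
$$L_0=(E\times\{\infty\})\cup\bigcup_n\big(\varphi_n(S)\times\{n\}\big),\qquad p_n=(a_n,n),\qquad K=L_0\cup\{p_n:n\in\mathbb N\}.$$

If $\gamma\ne\gamma'$, then for large $n$ every $(x,n)\in K$ satisfies $x(\gamma)x(\gamma')=0$. Hence $L_0$ and $K$ are closed. The $Q$-component of each point of $L_0$ has countable support, so $L_0$ is Corson. Since $a_n$ has uncountable support, $p_n$ lies outside $L_0$ and is isolated in $K$.

Along $A_\gamma$, the points $p_n$ converge to $(1_{\{\gamma\}},\infty)$. These limits form an uncountable discrete subspace. Thus the closure of $\{p_n:n\in\mathbb N\}$ is separable and nonmetrizable, and $K$ is not Corson.

Define probabilities on $L_0$ by $\sigma_n(f)=\int f(\varphi_n(s),n)\,d\lambda(s)$. For each $\gamma$,
$$\int|a_n(\gamma)-\varphi_n(s)(\gamma)|\,d\lambda(s)\le\lambda\{s:s(\gamma)<1/n\}\longrightarrow0.$$
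Therefore $f(p_n)-\sigma_n(f)\to0$ whenever $f$ is a polynomial in the coordinates $x(\gamma)$ and $1/n$. By Stone–Weierstrass this holds for every $f\in C(K)$. So we may define
$$T:C(K)\to C(L_0)\oplus_\infty c_0,\qquad Tf=\Big(f|_{L_0},\ \big(\tfrac12(f(p_n)-\sigma_n(f))\big)_n\Big).$$
Clearly $\frac13\|f\|\le\|Tf\|\le\|f\|$. The operator is onto: extend a given function on $L_0$ by Tietze's theorem, then adjust its values at the $p_n$ by a null sequence.

Take $L=L_0\sqcup\mathbb N^+$. Then $C(L)=C(L_0)\oplus_\infty c$ contains $C(L_0)\oplus_\infty c_0$ isometrically and is also isomorphic to it. ∎

## 4. The general construction

For $x\in Q$ and $\delta<\omega_1$, let $x|\delta$ be the restriction of $x$ to the coordinates below $\delta$. For $F\subseteq Q$, put $F|\delta=\{x|\delta:x\in F\}$. By Stone–Weierstrass, each continuous function on a closed subset of $Q$ is a continuous function of $x|\delta$ for some $\delta<\omega_1$.

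Call $r:Q\times S\to Q$ a *random map* if, for every $\delta<\omega_1$:

* $r(x,s)|\delta$ depends only on the pair $(x|\delta,s|\delta)$;
* this dependence is continuous on the set of pairs with $s(\gamma)>0$ for all $\gamma<\delta$.

For fixed $\delta$, almost every $s$ satisfies this positivity condition. Hence, if $r$ takes values in a closed set $K\subseteq Q$, dominated convergence shows that
$$Rf(x)=\int f(r(x,s))\,d\lambda(s)$$
defines a bounded operator $R:C(K)\to C(Q)$, the *operator of* $r$. Each integrand in this section depends on countably many coordinates, so dominated convergence and Fubini's theorem are needed only on metrizable spaces.

We say that $r$ *fixes* $E$ if $r(x,s)=x$ for all $x\in E$ and $s\in S$. In that case $Rf=f$ on $E$.

Let $\mathfrak A$ be the class of bounded operators that factor through $C(L)$ for some Corson $L$. It is closed under sums and under composition with bounded operators. It contains every operator that factors through $C_0(W)$ with $W^+$ Corson, since $C_0(W)$ is complemented in $C(W^+)$.

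The next lemma is the key step.

**Lemma 4.** *Let $E\subseteq X$ be closed subsets of $Q$ with $X\setminus E$ locally Corson. Let $R:C(Q)\to C(Q)$ be the operator of a random map $r$ that fixes $E$. Then the operator*
$$C(Q)\to C(X),\qquad f\longmapsto(f-Rf)|_X$$
*belongs to $\mathfrak A$.*

*Proof.* For $x\in X$ and $s,t,u\in S$, define $h(x,s,t,u)\in Q$ by
$$h(x,s,t,u)(\gamma)=\frac{u(\gamma)\,x(\gamma)+t(\gamma)\,r(x,s)(\gamma)}{t(\gamma)+u(\gamma)},$$
with value $0$ if the denominator vanishes. For $f\in C(Q)$ put
$$Af(x,t)=f(x)-\iint f(h(x,s,t,u))\,d\lambda(s)\,d\lambda(u),$$
$$Bf(x,u)=\iint f(h(x,s,t,u))\,d\lambda(s)\,d\lambda(t)-Rf(x).$$
Suppose that $f$ depends only on the coordinates below $\delta$. The integration variables are almost surely positive on all of these coordinates, and then the integrands are continuous in the remaining variables. Thus $A$ and $B$ are bounded operators from $C(Q)$ to $C(X\times S)$. By Fubini's theorem,
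$$f(x)-Rf(x)=\int(Af+Bf)(x,t)\,d\lambda(t)\qquad(x\in X).\tag{1}$$

The functions $w_\gamma(x)=\int|r(x,s)(\gamma)-x(\gamma)|\,d\lambda(s)$ are continuous and vanish on $E$. Put
$$W=\{(x,t)\in X\times S: w_\gamma(x)t(\gamma)\ne0\text{ for some }\gamma\}.$$
This is an open subset of $(X\setminus E)\times S$, so it is locally Corson. The functions $w_\gamma(x)t(\gamma)$ form a point-countable family, because each $t\in S$ has countable support. By Lemma 1, $W^+$ is Corson.

Suppose that $(x,t)\notin W$. For each $\gamma<\delta$, either $t(\gamma)=0$ or $r(x,s)(\gamma)=x(\gamma)$ for almost every $s$. Hence $h(x,s,t,u)|\delta=x|\delta$ for almost every $(s,u)$, and $Af(x,t)=0$.

Similarly, if $(x,u)\notin W$, then $h(x,s,t,u)|\delta=r(x,s)|\delta$ for almost every $(s,t)$, and $Bf(x,u)=0$.

So $A+B$ takes values in $C_0(W)$, and (1) is the required factorization. ∎

We next show that on a locally Corson set, late coordinates can be predicted from earlier ones. The elementary submodel argument follows Bandlow [B].

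**Lemma 5.** *Let $E\subseteq F$ be closed subsets of $Q$, with $F\neq\emptyset$ and $F\setminus E$ locally Corson. There is $\delta_0<\omega_1$, and for each $\gamma\in[\delta_0,\omega_1)$ there are an ordinal $\gamma^-\le\gamma$ and a continuous function*
$$p_\gamma:[0,1]^{\gamma^-}\setminus(E|\gamma^-)\to[0,1],$$
*such that:*

* *$\gamma\mapsto\gamma^-$ is nondecreasing and unbounded in $\omega_1$;*
* *every $x\in F\setminus E$ satisfies $x(\gamma)=p_\gamma(x|\gamma^-)$ for all sufficiently large $\gamma$.*

*Proof.* Let $\chi$ be a large regular cardinal. Take a continuous increasing chain $(N_\xi)_{\xi<\omega_1}$ of countable elementary submodels of $H(\chi)$, with $E,F\in N_0$ and $N_\xi\in N_{\xi+1}$. The ordinals $\delta_\xi=N_\xi\cap\omega_1$ enumerate a closed unbounded set. Since $F$ has weight at most $\omega_1$, the union of the chain contains a dense subset of $F$. Put $Y_\xi=\overline{F\cap N_\xi}$.

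Fix $\xi$ and write $\delta=\delta_\xi$. We claim that
$$x,x'\in Y_\xi,\quad x|\delta=x'|\delta\notin E|\delta\quad\Longrightarrow\quad x=x'.$$
Choose a basic open box $O$ containing $x$ and $x'$, with rational endpoints and coordinates below $\delta$, such that $\overline O\cap E=\emptyset$. The compact set $X=F\cap\overline O$ is Corson and belongs to $N_\xi$. So there is a point-countable separating family $\mathcal G\subseteq C(X)$ with $\mathcal G\in N_\xi$.

Each $g\in\mathcal G\cap N_\xi$ depends only on coordinates below $\delta$, so $g(x)=g(x')$. Each $g\in\mathcal G\setminus N_\xi$ vanishes on $X\cap N_\xi$, by point-countability and elementarity. It therefore vanishes at $x,x'\in\overline{X\cap N_\xi}$. This proves the claim.

The restriction map $Y_\xi\to Y_\xi|\delta$ is closed. By the claim, it has a continuous inverse on $(Y_\xi|\delta)\setminus(E|\delta)$. This set is closed in the metrizable space $[0,1]^\delta\setminus(E|\delta)$. For $\delta_\xi\le\gamma<\delta_{\xi+1}$, put $\gamma^-=\delta_\xi$, and let $p_\gamma$ be a Tietze extension of the $\gamma$-th coordinate of the inverse.

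Finally, let $x\in F\setminus E$. It has a Fréchet neighbourhood in $F$, so it is the limit of a sequence from $F\cap\bigcup_\xi N_\xi$. Thus $x\in Y_\xi$ for all large $\xi$. Also $x|\delta_\xi\notin E|\delta_\xi$ for all large $\xi$, since $E$ is closed. The conclusion follows. ∎

**Lemma 6.** *Let $E,F$ be as in Lemma 5. There are closed sets $F\subseteq G\subseteq K\subseteq Q$ such that:*

1. *$K\setminus E$ is locally Corson;*
2. *$(K\setminus G)^+$ is Corson;*
3. *some random map takes values in $K$ and fixes $G$.*

*Proof.* For $\gamma\ge\delta_0$, let $\rho_\gamma(x)$ be the distance from $x|\gamma^-$ to $F|\gamma^-$ in a compatible metric on $[0,1]^{\gamma^-}$. Put
$$d_\gamma(x)=\rho_\gamma(x)\,\big|x(\gamma)-p_\gamma(x|\gamma^-)\big|$$
if $\rho_\gamma(x)>0$, and $d_\gamma(x)=0$ otherwise. This is well defined because $E\subseteq F$. It is continuous on $Q$ because $0\le d_\gamma\le\rho_\gamma$. Define
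$$G=\{x\in Q:d_\gamma(x)=0\text{ for all }\gamma\ge\delta_0\},$$
$$K=\{x\in Q:\text{there is }s\in S\text{ with }d_\gamma(x)\le s(\gamma)\text{ for all }\gamma\ge\delta_0\}.$$
Both sets are closed, $K$ being a projection of a closed subset of $Q\times S$. We have $F\subseteq G\subseteq K$, and the family $(d_\gamma)$ is point-countable on $K$.

(1) Let $X\subseteq K\setminus E$ be compact. By compactness, there is $\beta\ge\delta_0$ such that $X|\beta^-$ and $E|\beta^-$ are disjoint. The functions
$$x(\gamma)\quad(\gamma<\beta),\qquad x(\gamma)-p_\gamma(x|\gamma^-)\quad(\gamma\ge\beta)$$
are continuous on $X$. They separate points, as one sees from the first coordinate at which two points differ.

They also form a point-countable family. At $x\in X\cap F$ this is Lemma 5. At $x\in X\setminus F$, we have both $\rho_\gamma(x)>0$ and $d_\gamma(x)=0$ for all large $\gamma$. Hence $X$ is Corson.

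(2) This follows from (1) and Lemma 1, applied to $(d_\gamma)$.

(3) Define $y=r(x,s)$ by recursion on $\gamma$, noting that $\rho_\gamma(y)$ depends only on $y|\gamma$. If $\gamma<\delta_0$ or $\rho_\gamma(y)=0$, put $y(\gamma)=x(\gamma)$. Otherwise put $p=p_\gamma(y|\gamma^-)$, and let $y(\gamma)$ be the point nearest to $x(\gamma)$ in the interval
$$\Big[p-\frac{s(\gamma)}{\rho_\gamma(y)},\ p+\frac{s(\gamma)}{\rho_\gamma(y)}\Big].$$
This point lies between $p$ and $x(\gamma)$, hence in $[0,1]$.

By construction $d_\gamma(y)\le s(\gamma)$ for all $\gamma\geq\delta_0$, so $y\in K$. If $x\in G$, induction on $\gamma$ gives $y=x$.

For $\gamma\ge\delta_0$, the value $y(\gamma)$ is a continuous function of $(y|\gamma,x(\gamma),s(\gamma))$ wherever $s(\gamma)>0$. This is clear on the open set where $\rho_\gamma(y)>0$. On the open set where $\rho_\gamma(y)<s(\gamma)$, we simply have $y(\gamma)=x(\gamma)$. Transfinite induction now shows that $r$ is a random map. ∎

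**Proposition 7.** *Let $F\subseteq Q$ be closed and of finite Corson rank. There is a closed set $K$ with $F\subseteq K\subseteq Q$ such that $\mathrm{Id}_{C(K)}\in\mathfrak A$, and such that some random map takes values in $K$ and fixes $F$.*

*Proof.* We use induction on the length of the filtration of $F$. If $F=\emptyset$, take $K=\{0\}$ and $r\equiv0$.

Otherwise, let $E\subseteq F$ be the preceding term of the filtration, so that $F\setminus E$ is locally Corson. The induction hypothesis gives a set $K'$ and a random map $r'$ for $E$. The operator $R':C(Q)\to C(Q)$ of $r'$ factors through $C(K')$, so $R'\in\mathfrak A$.

Apply Lemma 6 to $E\subseteq F$, obtaining $G$, $K$ and a random map with operator $R:C(K)\to C(Q)$. Let $J:C(Q)\to C(K)$ be restriction. Since $K\setminus E$ is locally Corson and $r'$ fixes $E$, Lemma 4 gives $J-JR'\in\mathfrak A$. Hence $J\in\mathfrak A$.

The operator $\mathrm{Id}_{C(K)}-JR$ takes values in $C_0(K\setminus G)$, so it belongs to $\mathfrak A$ by Lemma 6(2). Therefore
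$$\mathrm{Id}_{C(K)}=JR+(\mathrm{Id}_{C(K)}-JR)\in\mathfrak A.\qquad∎$$

**Proof of Theorem B, (1)⇒(2).** Embed $F$ in $Q$ and take $K$ from Proposition 7. Then $C(L_0)\simeq C(K)\oplus Y$ for some Corson compact $L_0$ and some Banach space $Y$. We apply Pełczyński's decomposition method. The space $L=L_0\times\mathbb N^+$ is Corson, and
$$C(L)\simeq c_0(C(L_0))\simeq c_0(C(K))\oplus c_0(Y)\simeq C(K)\oplus C(L)=C(K\sqcup L).$$
The compact space $K\sqcup L$ contains $F$. ∎

## 5. The structure of arbitrary embeddings

We no longer assume $(\ast)$. Normalize the embedding $T:C(K)\to C(L)$ so that
$$m\|f\|\le\|Tf\|\le\|f\|,\qquad m=1/D.$$
For $y\in L$, let $\nu_y$ be the signed Radon measure on $K$ given by $\nu_y(f)=Tf(y)$. Let $P(L)$ be the weak\* compact set of Radon probabilities on $L$.

As in Plebanek [P2], we study the atoms of $\nu_y$, using the lower semicontinuity of $y\mapsto|\nu_y|(U)$ for open $U$. The new ingredient is a cost function whose sublevel sets give the filtration. We use the standard fact that a Radon integral commutes with suprema of bounded increasing nets of lower semicontinuous functions.

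**Proof of Theorem C.** On $K\times L$ define
$$\theta(x,y)=\|\nu_y\|,\qquad\psi(x,y)=|\nu_y|(K\setminus\{x\}).$$
Both functions take values in $[0,1]$, and $\theta-\psi=|\nu_y(\{x\})|$. Both are lower semicontinuous. For $\psi$ this follows from
$$\psi(x,y)=\sup\{Tf(y):\|f\|\le1,\ x\notin\operatorname{supp}f\}.$$

*Step 1: dominating measures.* Consider the compact set
$$\Omega=\Big\{(x,\mu)\in K\times P(L): m|f(x)|\le\int|Tf|\,d\mu\ \text{ for all }f\in C(K)\Big\}.$$
It projects onto $K$. Indeed, by Hahn–Banach the functional $Tf\mapsto f(x)$ is represented by a nonzero measure on $L$ of norm at most $1/m$, and its normalized variation serves as $\mu$.

For $(x,\mu)\in\Omega$ we have
$$\int(\theta-\psi)(x,y)\,d\mu(y)\ge m.\tag{2}$$
To see this, let $V$ be a closed neighbourhood of $x$. Testing with a function $0\le f\le1$ supported in $V$, with $f(x)=1$, gives
$$m\le\int\big(\|\nu_y\|-|\nu_y|(K\setminus V)\big)\,d\mu(y).$$
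As $V$ shrinks, the lower semicontinuous functions $y\mapsto|\nu_y|(K\setminus V)$ increase to $\psi(x,\cdot)$. This proves (2).

*Step 2: the filtration.* On $\Omega$ define
$$c(x,\mu)=\int(\theta+\psi)(x,y)\,d\mu(y)\in[m,2].$$
This is the supremum of the upward directed family of continuous functions
$$c_{a,b}(x,\mu)=\int(a+b)(x,y)\,d\mu(y),\qquad a,b\in C(K\times L),\quad a\le\theta,\quad b\le\psi.$$
In particular, $c$ is lower semicontinuous.

Put $\varepsilon=m/6$ and $\eta=m^2/12$. Let $K_j$ be the projection to $K$ of the compact set $\Omega_j=\{c\le j\eta\}$. Then $K_0=\emptyset$, and $K_n=K$ because $n\eta\ge2$.

*Step 3: a compact set of large atoms.* Let $X\subseteq K_j\setminus K_{j-1}$ be compact. On the compact set $\Omega'=\Omega_j\cap(X\times P(L))$ we have $c>(j-1)\eta$. By compactness and directedness, a single pair $a,b$ satisfies $c_{a,b}>(j-1)\eta$ throughout $\Omega'$.

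The function $e=(\theta-a)+(\psi-b)$ is nonnegative and lower semicontinuous, and $\int e(x,y)\,d\mu(y)<\eta$ for $(x,\mu)\in\Omega'$. Given $x\in X$, choose $\mu$ with $(x,\mu)\in\Omega'$. By (2),
$$\int(\theta-\psi-e/\varepsilon)(x,y)\,d\mu(y)>m-\eta/\varepsilon=3\varepsilon.$$
So $\theta-\psi-e/\varepsilon>3\varepsilon$ at some point $(x,y)$. At that point $e\le\varepsilon$ and $a-b\ge\theta-\psi-e\ge3\varepsilon$. Thus the compact set
$$\Gamma=\{(x,y)\in X\times L: e(x,y)\le\varepsilon,\ (a-b)(x,y)\ge3\varepsilon\}$$
projects onto $X$. On $\Gamma$ we have
$$\psi\le b+\varepsilon,\qquad|\nu_y(\{x\})|=\theta-\psi\ge a-b-\varepsilon\ge2\varepsilon.\tag{3}$$

*Step 4: the projection $\Gamma\to L$ is locally injective.* Fix $(x_0,y_0)\in\Gamma$. Since $b\le\psi$, there is a closed neighbourhood $V$ of $x_0$ such that the open set
$$O=\{(x,y):x\in\operatorname{int}V,\ |\nu_y|(K\setminus V)>b(x,y)-\varepsilon\}$$
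contains $(x_0,y_0)$. For $(x,y)\in\Gamma\cap O$, the first part of (3) gives
$$|\nu_y|(V\setminus\{x\})=\psi(x,y)-|\nu_y|(K\setminus V)<2\varepsilon.$$
By the second part of (3), no $x'\ne x$ can satisfy $(x',y)\in\Gamma\cap O$.

Consequently $\Gamma$ is a finite union of compact sets, each homeomorphic to a closed subset of $L$. The union of their projections to $K$ is $X$. ∎

**Corollary 8.** *Suppose that $C(K)$ embeds isomorphically in $C(L)$.*

1. *Every nonempty closed $F\subseteq K$ has a π-base of relatively open sets whose closures are continuous images of closed subsets of $L$.*
2. *If $K$ maps continuously onto $[0,1]^\kappa$, then so does $L$.*

*In particular, $C(\{0,1\}^{\omega_1})$ does not embed in $C(L)$ for any Corson $L$.*

*Proof.* (1) Given a nonempty relatively open $U\subseteq F$, take the least $j$ with $U\subseteq K_j$. Then $U\setminus K_{j-1}$ contains a compact set with nonempty interior in $F$. One of the finitely many compact pieces supplied by Theorem C also has nonempty interior in $F$. That interior is the required subset of $U$.

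(2) Choose a closed $F\subseteq K$ that is minimal among those mapped onto the cube. By minimality, the image of every nonempty open subset of $F$ has nonempty interior, and so contains a copy of the cube. By (1), a closed subset of $L$ maps onto the cube. Extend this map to $L$ by Tietze's theorem.

For the last assertion, note that $\{0,1\}^{\omega_1}$ maps onto $[0,1]^{\omega_1}$, which is not Corson. ∎

**End of the proof of Theorem B.** The implication (2)⇒(3) is trivial. If $L$ is Corson, then every finite union of continuous images of closed subsets of $L$ is Corson. So in (3), Theorem C shows that $K$ has finite Corson rank, and hence so does $F$. ∎

**Proof of Theorem A.** The implication (1)⇒(2) is the known consequence of [AMN]. If $(\ast)$ fails, every Radon measure on a Corson $L$ has metrizable support, so $B_{C(L)^*}$ is Corson. Its continuous image under $T^*$ is Corson and contains a ball of $C(K)^*$, hence a copy of $K$.

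The implications (2)⇒(3)⇒(4) are immediate.

If $(\ast)$ holds, Theorem B gives a compact $K$ containing $[0,\omega_1]$ with $C(K)\simeq C(L)$ for some Corson $L$. This $K$ has uncountable tightness. Hence (4)⇒(1). ∎

## 6. Positive embeddings and distortion less than 3

We use Bandlow's characterization [B]. A compact space $K$ is Corson if and only if, for sufficiently large regular $\chi$ and a closed unbounded set of countable elementary submodels $N$ of $H(\chi)$, the functions in $C(K)\cap N$ separate the points of $\overline{K\cap N}$.

**Proof of Theorem D.** The last assertion follows from Proposition 3. For the first, keep the notation $m$ and $\nu_y$ of Section 5.

*Step 1: there is a closed set $\Gamma\subseteq K\times L$ that projects onto $K$ and satisfies $\nu_y(\{x\})\ne0$ for all $(x,y)\in\Gamma$.*

This step is essentially known; see Gordon [Go], [R, Section 5] and [P1]. Put $\varepsilon=m$ if $T$ is positive, and $\varepsilon=(3m-1)/2>0$ otherwise. Let $\mathcal B_x$ be the set of continuous $f:K\to[0,1]$ that equal $1$ near $x$. The set
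$$\{(x,y,\sigma)\in K\times L\times\{-1,1\}:\sigma Tf(y)\ge\varepsilon\text{ for all }f\in\mathcal B_x\}$$
is closed. Let $\Gamma$ be its projection to $K\times L$. By regularity, $|\nu_y(\{x\})|\ge\varepsilon$ on $\Gamma$.

Given $x$ and $f_1,\dots,f_k\in\mathcal B_x$, put $g=\min_i f_i$.

* If $T$ is positive, choose $y$ with $Tg(y)\ge m$. Then $Tf_i(y)\ge m$ for all $i$.
* Otherwise choose $y$ and $\sigma$ with $\sigma T(1+2g)(y)\ge3m$. Since $\|1+2g-2f_i\|\le1$, we get $2\sigma Tf_i(y)\ge3m-1$ for all $i$.

By compactness, $\Gamma$ projects onto $K$.

*Step 2: Bandlow's condition.* Regard $L$ as a set of countably supported points in a cube, and likewise $L^2$. Let $N$ be a countable elementary submodel containing $K,L,T,\Gamma$. Let $x\ne x'$ be points of $\overline{K\cap N}$. By elementarity and compactness, there are $y,y'\in\overline{L\cap N}$ with $(x,y),(x',y')\in\Gamma$. Put $v=(y,y')$.

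For $z=(z_1,z_2)\in L^2$, let $\tau_z=|\nu_{z_1}\otimes\nu_{z_2}|$, a Radon measure on $K^2$. The map $z\mapsto\nu_{z_1}\otimes\nu_{z_2}$ is weak\* continuous. So $z\mapsto\tau_z(U)$ is lower semicontinuous for each open $U\subseteq K^2$.

Put $\Theta(z)=\tau_z(K^2\setminus\Delta)$, where $\Delta$ is the diagonal. By Step 1, $\alpha=\tau_v(\{(x,x')\})$ is positive. Choose a rational $q$ with
$$\Theta(v)-\alpha<q<\Theta(v).$$

The closed set $Z=\{\Theta\le q\}$ belongs to $N$ and misses $v$. All points of $L^2\cap N$ vanish on the coordinates outside $N$, and hence so does $v$. Therefore there is a closed box $B$ containing $v$ and missing $Z\cap N$, with rational endpoints and determined by finitely many coordinates in $N$. The compact set $H=B\cap L^2$ belongs to $N$. By elementarity, $H\cap Z=\emptyset$.

For finite $\Phi\subseteq C(K)$, let $U_\Phi$ be the open set of pairs in $K^2$ separated by some member of $\Phi$. These sets increase to $K^2\setminus\Delta$, and $\Theta>q$ on $H$. Inner regularity, lower semicontinuity and compactness of $H$ give a single finite $\Phi$ with
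$$\tau_z(U_\Phi)>q\qquad\text{for all }z\in H.$$
By elementarity we may take $\Phi\in N$, and then $\Phi\subseteq N$.

If $(x,x')\notin U_\Phi$, then $\tau_v(U_\Phi)\le\Theta(v)-\alpha<q$, a contradiction. So a function in $C(K)\cap N$ separates $x$ from $x'$. By Bandlow's theorem, $K$ is Corson. ∎

**Remaining questions.** We do not know whether Theorem B holds for larger weights. We also do not know whether ZFC alone gives an isomorphism $C(K)\simeq C(L)$ with $L$ countably tight and $K$ not. By Theorem A, a ZFC example cannot have $L$ Corson.
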